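\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{introremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\tM}{\widetilde M}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\sW}{\mathsf W}
\newcommand{\sK}{\mathsf K}
\newcommand{\git}{/\!\!/}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
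\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Kernels for reductive monoids and quasi-symmetric flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $Q$-construction from Grassmann flips to any normal reductive monoid whose units act on any smooth affine variety. In this generality the structure sheaf of the partial compactification need not be idempotent, but a relative canonical sheaf always is. The resulting kernel opens a window for every GIT quotient by a character. Halving the canonical divisor gives wall-crossing functors: for a flop which is \'etale locally quasi-symmetric, the sheaf of regular half-forms on a common resolution is the kernel of a derived equivalence. We prove a parallel result for flips, and show that no kernel of this kind works for all GIT flops.
\end{abstract}

\keywords{Derived categories, birational geometry, reductive monoids}
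\maketitle

\section*{Introduction}

A functor between derived categories is most useful when one can write down its kernel. An explicit kernel can be restricted, base changed and glued, so a computation on a local model becomes a statement about every variety resembling that model. One would like a geometric source of kernels which need not be reinvented for each example.

Ballard, Diemer and Favero \cite{BDF} proposed such a source for $\gm$-actions. Their $Q$-construction, based on work of Drinfeld \cite{Dri}, partially compactifies the action along $\gm\subset\mathbb A^1$ and yields an idempotent kernel. Ballard, Chidambaram, Favero, McFaddin and Vandermolen \cite{BCFMV} suggested using any monoid $M$ whose unit group $G$ acts on a variety $Z$. Their kernel is the structure sheaf of the closure of the graph of the action in $M\times Z\times Z$. For $M=\op{End}(V)$ and $Z=\Hom(V,W)\times\Hom(W',V)$ they proved that it is idempotent, that it opens a window, and that it compares the two sides of the Grassmann flip. They presented this as one case of a program for reductive groups.

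We carry out that program in characteristic zero. Taken literally, the construction fails to be idempotent already for $M=\mathbb A^2$ (Example~\ref{ex:fail}). The remedy is to resolve the closure of the graph by a variety which is smooth over a modification of $M$, and to push forward its \emph{relative canonical bundle}. We call the result $Q$. For Grassmann flips it is the kernel of \cite{BCFMV}, conjugated by a power of $\det V$.

\begin{introtheorem}\label{A}
Let $M$ be a normal reductive monoid with unit group $G$, and let $Z$ be a smooth affine $G$-variety. The natural morphism $Q\to\Delta$ to the kernel of the identity induces an isomorphism $Q\circ Q\to Q$. The functor $\Phi_Q$ preserves $\Db([Z/G])$. It is right adjoint to the inclusion of a subcategory $\sW_M$ defined by weight inequalities along the cocharacters that extend to $\mathbb A^1\to M$ (Definition~\ref{def:W}).
\end{introtheorem}

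The motivation for such kernels is the conjecture of Bondal and Orlov \cite{BO}, extended by Kawamata \cite{Kaw}, that flops induce derived equivalences. Grassmann flips are by now well understood, through \cite{DS,BLV,BCFMV} and the finer decompositions of Toda \cite{Tod}, Jiang \cite{Jia} and Jiang--Zong \cite{JZ}. A much larger supply of flops comes from representations which are \emph{quasi-symmetric}, meaning that the weights on each line sum to zero. Building on \v Spenko--Van den Bergh \cite{SV}, Halpern-Leistner and Sam \cite{HLS} proved that their generic GIT quotients are derived equivalent. Koseki and Toda \cite{KT} extended the argument to a class of flips. These functors are defined through windows, and to our knowledge no general geometric description of their kernels was known. In the moduli problem of \cite{KT}, for instance, the kernel is identified over the stable locus of the base.

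We show that one formula, which mentions no group, describes such a kernel. Let $X^+\to X_0\leftarrow X^-$ be proper birational morphisms with $X^\pm$ smooth, and let $f_\pm\colon Y\to X^\pm$ be a common resolution. The sheaf of \emph{half-forms} is the underived pushforward
\[
\cH:=(f_+,f_-)_*\,\cO_Y\big(\lfloor\tfrac12K_{Y/X^-}\rfloor\big).
\]
It does not depend on $Y$.

\begin{introtheorem}\label{B}
Let $\kk$ be any field of characteristic zero. Suppose that over $\overline\kk$, \'etale locally on $X_0$, the diagram $X^+\to X_0\leftarrow X^-$ has the form
\[
Z^{\rm ss}(\chi)/G\longrightarrow Z\git G\longleftarrow Z^{\rm ss}(-\chi)/G,
\]
where $Z$ is a representation of a connected reductive group $G$ acting freely on both semistable loci. The data $(G,Z,\chi)$ may vary from point to point.
\begin{enumerate}
\item If each $Z$ is quasi-symmetric, then $\Phi_\cH\colon\Db(X^+)\to\Db(X^-)$ is an equivalence.
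\item If each $(Z,\chi)$ is linewise nef (Definition~\ref{def:nef}), then $\Phi_\cH$ is fully-faithful, and
\[
\Db(X^-)=\langle\mathsf O,\ \Phi_\cH\Db(X^+)\rangle
\]
with $\mathsf O$ supported over the locus in $X_0$ where $X^+$ and $X^-$ differ.
\end{enumerate}
\end{introtheorem}

Grassmann flips, read from the smaller side, and twisted Grassmann flops are special cases. No global quotient presentation and no tautological bundles are required. For the local models themselves we also allow finite stabilizers (Theorem~\ref{thm:local}).

Finally we turn to windows. Those of \cite{HL,BFK} depend on a Kempf--Ness stratification and on an integer for each stratum. As anticipated in \cite{BCFMV}, a monoid can always replace these choices, even when there are strictly semistable points.

\begin{introtheorem}\label{C}
Let $Z$ be a smooth affine variety with an action of a connected reductive group $G$, and let $j\colon U\to Z$ be the semistable locus of a character $\chi$. There are monoids $M$ adapted to $\chi$ (Definition~\ref{def:adapted}). For each of them, put $Q_+:=Q|_{U\times Z}$. Then
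\begin{itemize}
\item $\Phi_{Q_+}\colon\Db([U/G])\to\Db([Z/G])$ is fully-faithful, with left inverse $j^*$.
\item There is a semi-orthogonal decomposition
\[
\Db([Z/G])=\langle\sW_M^\perp,\ \op{Im}\Phi_{Q_+},\ \sW_M\cap\ker j^*\rangle .
\]
\end{itemize}
\end{introtheorem}

The proofs apply weight estimates for local cohomology, in the manner of Teleman \cite{Tel}, to a toroidal embedding of $G$. Semi-orthogonal decompositions defined by weight conditions were obtained by other methods in \cite{SV2,BPT}. Our contribution on that side is the geometric kernel of the projection.

\begin{introremark}
One would like Theorem~\ref{B} for all GIT flops, perhaps after changing the monoid or the line bundle. This is false: Proposition~\ref{prop:mukai} gives a $\op{GL}_2$-flop for which no coherent kernel supported on the closure of the graph is fully-faithful. We do not decide whether every GIT flop admits an equivalence with some other kernel. Nor do we decompose $\mathsf O$ further, as \cite{Tod,Jia,JZ} do for Grassmann flips.
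\end{introremark}

\section{Notation and Conventions}

Except in Theorem~\ref{B}, the field $\kk$ is algebraically closed of characteristic zero. We fix a connected reductive group $G$, a maximal torus $T$ with cocharacter lattice $\Lambda$, and a smooth affine $G$-variety $Z$. The letter $\alpha$ runs over the roots, and $a_+:=\max(a,0)$. Functors are derived unless we say otherwise. The \emph{weights} of an equivariant complex at a fixed point are those of the cohomology of its derived fiber.

For $\xi\in\Lambda$ we write $Z^\xi$ for the fixed locus, $Z^{\xi\ge0}$ for the locus where $\lim_{t\to0}\xi(t)x$ exists, and $Z^{\xi\le0}:=Z^{-\xi\ge0}$. These are smooth, and the last two are affine space bundles over the first \cite{BB}. For a character $\chi$, a point lies in $Z^{\rm ss}(\chi)$ if some function $f$ with $f(gx)=\chi(g)^nf(x)$, $n>0$, does not vanish there. By the Hilbert--Mumford criterion \cite{Kin}, valid for every affine $G$-variety,
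\begin{equation}\label{HM}
Z\setminus Z^{\rm ss}(\chi)=\bigcup_{\pair\xi\chi>0}G\cdot Z^{\xi\le0}.
\end{equation}

A \emph{kernel} is a $G\times G$-equivariant quasi-coherent complex on $Z\times Z$. We write $G_1,G_2$ for the two factors, $(x,y)$ for a point of $Z\times Z$, and $p,s$ for the maps to $x$ and to $y$. Thus
\[
\Phi_K(F)=\big(s_*(K\otimes p^*F)\big)^{G_1}.
\]
The group $G\times G$ acts on $G$ by $(g_1,g_2)g=g_2gg_1^{-1}$. We identify $G\times Z$ with the graph $\{(g,x,gx)\}$. The pushforward $\Delta$ of its structure sheaf is the kernel of the identity.

The bundles $V\otimes\cO$, for $V$ a finite-dimensional representation, compactly generate the quasi-coherent derived category of $[Z/G]$. They generate $\Db([U/G])$ as a thick subcategory for every invariant open $U\subset Z$. We also use the following consequence of minimal graded free resolutions.
\begin{itemize}
\item[(R)] Let $Z$ be a representation, and let $A\in\Db([Z/G])$ be equivariant for scaling as well. Then $A$ lies in the thick subcategory generated by the $V\otimes\cO$, where $V$ runs over the constituents of the derived fiber $A|_0$.
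\end{itemize}

\section{The kernel}

\subsection{Monoids and their models}

Let $M$ be a normal irreducible affine monoid with unit group $G$. The cocharacters having a limit in $M$ are the lattice points of a strictly convex, Weyl-invariant, rational polyhedral cone $\sigma\subset\Lambda_{\mathbb R}$. Every such cone comes from a monoid \cite[Chapter 5]{Ren}. We also allow $M=\Spec\kk$ with $\sigma=\Lambda_{\mathbb R}$, and call this the \emph{complete case}.

Choose a closed equivariant embedding of $Z$ in a representation $E$. When $Z$ is a representation we take $E=Z$. Sending $g$ to its graph defines a map $G\to\op{Gr}:=\op{Gr}(\dim E,E\oplus E)$.

\begin{defn}
A \emph{model} is a smooth toroidal $G\times G$-equivariant embedding $G\subset\tM$, projective over $M$, to which the map $G\to\op{Gr}$ extends. We write $\cS\subset\tM\times E\times E$ for the pullback of the tautological bundle.
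\end{defn}

To obtain a model, normalize the closure of $G$ in $M\times\op{Gr}$ and take a projective toroidal resolution \cite[Proposition 6.2.5]{BK}. In the complete case, use a projective embedding of $G$ in place of $M$. We recall the structure of $\tM$ from \cite[\S6.2]{BK} and \cite[Appendix]{Bri}.
\begin{itemize}
\item[(M1)] The closure of $T$ is a smooth toric variety. Its fan is Weyl-invariant with support $\sigma$, and each cone $\tau$ lies in a Weyl chamber. Put $e_\tau:=\lim_{t\to0}\xi(t)$ for $\xi$ in the relative interior of $\tau$. Every $G\times G$-orbit contains some $e_\tau$. The boundary has simple normal crossings, and its components through $e_\tau$ are the orbit closures $D_\rho$ of the $e_\rho$, for $\rho$ a ray of $\tau$.
\item[(M2)] Let $\overline T_\tau$ be the affine toric chart of $\tau$. Let $N^\pm$ be the maximal unipotent subgroups given by a chamber containing $\tau$. Then $(u,t,u')\mapsto utu'$ is an open immersion $N^+\times\overline T_\tau\times N^-\to\tM$.
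\item[(M3)] Let $T_\tau\subset T$ be the subtorus spanned by $\tau$. Let $N_\tau^+$ and $N_\tau^-$ be generated by the root groups of the roots positive, respectively negative, on $\tau$. The connected stabilizer of $e_\tau$ is $N^+_\tau\rtimes T_\tau$ in $G_1$ and $N_\tau^-\rtimes T_\tau$ in $G_2$.
\end{itemize}
Here and below, the sign of a character ``on $\tau$'' is its sign on the relative interior. We identify rays with their primitive generators. A cocharacter of $T_\tau$ is uniquely $\xi=\sum_{\rho\in\tau}\xi_\rho\,\rho$. By (M2), the weights of $(1,\xi)$ on the normal space $\cN_\tau$ to the orbit at $e_\tau$ are the $\xi_\rho$, and those of $(\xi,1)$ are the $-\xi_\rho$.

\subsection{The object \texorpdfstring{$\bQ$}{Q}}

Define the scheme-theoretic intersection
\[
\bQ:=\cS\cap(\tM\times Z\times Z),
\]
with projections $q\colon\bQ\to\tM$ and $\pi=(p,s)\colon\bQ\to Z\times Z$. We write $\iota$ for its inclusion in $\tM\times Z\times Z$. The next lemma is a multi-parameter form of the smoothness of Drinfeld's interpolation \cite{Dri}.

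\begin{lem}\label{lem:smooth}
The map $q$ is smooth, and $\bQ$ is the closure of $G\times Z$. For $\xi$ in the relative interior of $\tau$, the fiber over $e_\tau$ is
\[
\bQ_\tau=Z^{\xi\ge0}\times_{Z^\xi}Z^{\xi\le0}.
\]
\end{lem}

\begin{proof}
The limit of the graph of $\xi(t)$ is $\cS_{e_\tau}=E^{\xi\ge0}\times_{E^\xi}E^{\xi\le0}$. This gives the formula, so $\bQ_\tau$ is smooth of pure dimension $\dim Z$. It also shows that each weight of $E$ has constant sign on the relative interior of $\tau$.

Let $\Sigma\cong\mathbb A^{\dim\tau}$ be the closure of $T_\tau$ in $\overline T_\tau$. By (M2) it is a transverse slice to the orbit of $e_\tau$. So it suffices to prove that $\bQ|_\Sigma\to\Sigma$ is smooth along $\bQ_\tau$. The cocharacter $(\xi,\xi^{-1})$ preserves $\Sigma$ and contracts $\bQ_\tau$ onto the points $(z,z)$ with $z\in Z^\xi=Z^{T_\tau}$. The smooth locus is open and invariant, so we need only treat these points.

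Near $z$, the subvariety $Z\subset E$ is cut out by $c=\op{codim}Z$ functions $f_i$ with independent differentials. We may choose them with $f_i(tx)=\gamma_i(t)f_i(x)$ for $t\in T_\tau$. Since $df_i\ne0$ at $z$, the character $\gamma_i$ is a weight of $E$. Hence $\gamma_i$ or $\gamma_i^{-1}$ is regular on $\Sigma$. On $\cS|_\Sigma$ we have $f_i(y)=\gamma_if_i(x)$, so one of $f_i(x),f_i(y)$ divides the other. Thus, near $(z,z)$, the scheme $\bQ|_\Sigma$ is cut out by $c$ equations in the smooth $\Sigma$-scheme $\cS|_\Sigma$. Its fiber is smooth of codimension $c$, so the Jacobian criterion applies. Finally $q$ is open, so $q^{-1}(G)=G\times Z$ is dense.
\end{proof}

\begin{defn}
We set
\[
L_M:=\omega_{\bQ/\tM}\otimes p^*\omega_Z^{-1},\qquad Q:=\pi_*L_M .
\]
The bundle $L_M$ is canonically trivial on $G\times Z$, so restriction gives a morphism $Q\to\Delta$.
\end{defn}

The kernel $Q$ depends only on $M$ and $Z$. Indeed, two models are dominated by a third, and $\bQ$ and $L_M$ commute with change of model by Lemma~\ref{lem:smooth}. Moreover, a proper birational morphism of smooth varieties pushes $\cO$ forward to $\cO$.

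\subsection{Two examples}

Let $Q^{\rm str}$ denote the kernel given by the structure sheaf of the closure of $G\times Z$ in $M\times Z\times Z$, as in \cite{BCFMV}.

\begin{ex}
Take $M=\op{End}(V)$ and $Z=\Hom(V,W)\times\Hom(W',V)$. The bundle $\cS$ is already defined on $M$. Its fiber at $\varphi$ consists of the pairs $x=(B\varphi,A)$, $y=(B,\varphi A)$. The fiberwise Jacobian of $p$ is $(\det\varphi)^{\dim W}$. Therefore $Q=(\det\varphi)^{-\dim W}Q^{\rm str}$ inside $\Delta$, and the two functors are conjugate under tensoring with $(\det V)^{\dim W}$.
\end{ex}

\begin{ex}\label{ex:fail}
Take $M=\mathbb A^2$ and $R=\kk[Z]=\kk[a_1,a_2,b_1,b_2]$, where $a_i$ has weight $\mu=(1,-1)$ and $b_i$ has weight $-\mu$. Let $R(\nu)$ be the free module on a generator of weight $\nu$. The functor $\Phi=\Phi_{Q^{\rm str}}$ sends $R(\nu)$ to the submodule generated by the elements whose weights occur in $\kk[M]$. For $\nu\in\mathbb Z\mu$, only the weight zero qualifies. Hence
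\[
\Phi(R)=R,\qquad\Phi(R(-\mu))=(a_1,a_2)R(-\mu),\qquad\Phi(R(\mu))=(b_1,b_2)R(\mu).
\]
Apply $\Phi$ to the Koszul sequence $0\to R(\mu)\to R^2\to\Phi(R(-\mu))\to0$. We find that $\Phi^2(R(-\mu))$ contains the torsion module $R(\mu)/(b_1,b_2)$, whereas $\Phi(R(-\mu))$ is torsion-free. So $Q^{\rm str}$ is not idempotent.
\end{ex}

\section{Weight estimates}

\subsection{Attracting cells}

For a fixed point $w$ of a $\gm$-action on a smooth variety, let $\nu(w)\le0$ be the sum of the negative tangent weights.

\begin{lem}\label{lem:BB}
Let $\gm$ act on a smooth quasi-projective scheme $Y$ so that all limits as $t\to0$ exist. Let $B\in\Db([Y/\gm])$ and $c\in\mathbb R$. If the weights of $B$ at each fixed point $w$ are at most $c-\nu(w)$, then the weights of $\RG(Y,B)$ are at most $c$.
\end{lem}

\begin{proof}
Since $Y$ is quasi-projective, the attracting cells $C\to C^{\gm}$ are the strata of a filtration by closed subsets. The local cohomology of $B$ along $C$ has an exhaustive filtration whose quotients are shifts of
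\[
\RG(C,B_i),\qquad B_i=B|_C\otimes\det\cN_C\otimes\op{Sym}^i\cN_C,\quad i\ge0,
\]
where $\cN_C$ is the normal bundle. The weights of $\cN_C$ at $w$ are negative with sum $\nu(w)$. So $B_i$ has weights at most $c$ along $C^{\gm}$. The algebra $\cO_C$ is graded in weights $\le0$, with weight zero part $\cO_{C^{\gm}}$. By the graded Nakayama lemma, locally on $C^{\gm}$ we can represent $B_i$ by free modules with generators of weight at most $c$. The claim follows.
\end{proof}

\subsection{The boundary}

\begin{lem}\label{lem:bdry}
Let $B\in\Db([\bQ/G\times G])$. Suppose that for each cone $\tau\ne0$ there are $\xi$ in its relative interior and $\zeta\in\{(\xi,1),(1,\xi^{-1})\}$ such that $B\otimes\det\cN_\tau$ has negative $\zeta$-weights at all $\zeta$-fixed points of $\bQ_\tau$. Then restriction is an isomorphism
\[
\RG(\bQ,B)^{G\times G}\xrightarrow{\ \sim\ }\RG(G\times Z,B)^{G\times G}.
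\]
\end{lem}

\begin{proof}
We show that the invariant local cohomology vanishes along the preimage of each boundary orbit. Let $H\subset G\times G$ be the stabilizer of $e_\tau$. Since $q$ is smooth, this local cohomology has an exhaustive filtration by shifts of the group cohomology complexes
\[
\RG(H,A_i),\qquad A_i=\RG(\bQ_\tau,B|_{\bQ_\tau})\otimes\det\cN_\tau\otimes\op{Sym}^i\cN_\tau .
\]
All $\zeta$-limits exist in the affine scheme $\bQ_\tau$, and $\zeta$ has negative weights on $\cN_\tau$. By Lemma~\ref{lem:BB}, $A_i$ has negative $\zeta$-weights.

Let $H'$ be the connected stabilizer of $e_\tau$ in the factor of $G\times G$ containing $\zeta$. It is normal in $H$. By (M3), $\zeta$ has positive weights on the Lie algebra $\mathfrak n$ of its unipotent radical. So $\RG(H',A_i)=(\bigwedge^\bullet\mathfrak n^\vee\otimes A_i)^{T_\tau}=0$. The Hochschild--Serre spectral sequence gives $\RG(H,A_i)=0$.
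\end{proof}

\subsection{Finiteness}

\begin{lem}\label{lem:coh}
Let $U=Z^{\rm ss}(\chi)$, and suppose that the cocharacters $\xi\in\sigma$ suffice in \eqref{HM}. This holds if $\chi=0$, and also in the complete case. Then $(s_*B)^{G_1}\in\Db([Z/G])$ for every $B\in\Db([p^{-1}(U)/G\times G])$.
\end{lem}

\begin{proof}
The variety $\bQ$ is proper over $M\times Z\times Z$. So it is proper over $Y:=\Spec H^0(\bQ,\cO)$, and $Y$ is finite over $M\times Z\times Z$. We have $s^*\kk[Z]\subset\kk[Y]\subset\kk[G\times Z]$, and $s\colon G\times Z\to Z$ is a $G_1$-torsor. Hence $Y\git G_1=Z$.

We claim that the $\chi$-semistable locus $Y^{\rm ss}$ for $G_1$ is the preimage of $U$ under $p$. It clearly contains this preimage. Consider a point over $(m,x,y)$ with $x\notin U$. After translating by $G_1$, we have $x\in Z^{\xi\le0}$ with $\xi\in\sigma$ and $\pair\xi\chi>0$. Then $(m\xi(t),\xi(t)^{-1}x,y)$ converges in $M\times Z\times Z$. By finiteness the limit also exists in $Y$, so the point is unstable.

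Thus $s\colon p^{-1}(U)\to Z$ is the composite of a proper map to $Y^{\rm ss}$, a good quotient by $G_1$, and a projective morphism. Each step preserves bounded coherent complexes, provided we take invariants in the second.
\end{proof}

\section{Analyzing the integral transform}

\subsection{Idempotence}

\begin{defn}\label{def:W}
For $\xi\in\Lambda$ and $z\in Z^\xi$, let $h(\xi,z)$ be minus the sum of the negative $\xi$-weights of $T_zZ$. Let $\sW_M\subset\Db([Z/G])$ consist of the complexes whose $\xi$-weights at $z$ are at most $h(\xi,z)$, for all $\xi\in\sigma\cap\Lambda$ and all $z\in Z^\xi$.
\end{defn}

\begin{prop}\label{prop:image}
Let $j\colon U\to Z$ be an invariant open subset and $F\in\Db([U/G])$. Then $\Phi_Q(j_*F)$ satisfies the weight bounds of Definition~\ref{def:W}.
\end{prop}

\begin{proof}
Fix $\xi\in\sigma\cap\Lambda$ and $z\in Z^\xi$. The derived fiber of $\Phi_Q(j_*F)$ at $z$ is the $G_1$-invariant part of
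\[
\RG\big(\tM\times U,\ (\iota_*L_M)|_{\tM\times U\times\{z\}}\otimes F\big).
\]
The cocharacter $(1,\xi)$ acts trivially on $U$ and $F$. All its limits exist in $M$, and hence in $\tM$. By Lemma~\ref{lem:BB}, it suffices to bound the weights of $\iota_*L_M$ at a fixed point $(m,x,z)\in\bQ$.

Let $\cN$ be the normal bundle of $\iota$. Adjunction gives $L_M=\det\cN\otimes s^*\omega_Z$. So the derived fiber of $\iota_*L_M$ has total cohomology
\[
\textstyle L_M\otimes\bigwedge^\bullet\cN^\vee\cong\bigwedge^\bullet\cN\otimes(\det T_zZ)^{-1}.
\]
As $q$ is smooth, $\cN$ is a quotient of $T_xZ\oplus T_zZ$, and $T_xZ$ has weight zero. Every weight of $\bigwedge^\bullet\cN$ is therefore at most the sum of the positive weights of $T_zZ$. Subtracting the weight of $\det T_zZ$ leaves $h(\xi,z)$.
\end{proof}

\begin{prop}\label{prop:adj}
Let $A\in\sW_M$.
\begin{enumerate}
\item The map $\Phi_Q(A)\to A$ is an isomorphism.
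\item The map $\Hom^*(A,\Phi_Q(F))\to\Hom^*(A,F)$ is an isomorphism for every quasi-coherent complex $F$ on $[Z/G]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $F,F'\in\Db([Z/G])$, the map $\mathbf R\!\Hom(F',\Phi_QF)\to\mathbf R\!\Hom(F',F)$ is the restriction map of Lemma~\ref{lem:bdry} for
\[
B=L_M\otimes p^*F\otimes s^*F'^\vee .
\]
Fix $\tau\ne0$ and $\xi$ in its relative interior. Since $\det\cN_\tau$ has negative $\zeta$-weight, we need only show that $B$ has $\zeta$-weights $\le0$.

For (1), take $F=A$, any $F'$, and $\zeta=(\xi,1)$. A fixed point of $\bQ_\tau$ has the form $(z,y)$ with $z\in Z^\xi$. The nonzero tangent weights of $\bQ_\tau$ there are the positive weights of $T_zZ$, and $p^*\omega_Z^{-1}$ has fiber $\det T_zZ$. So $L_M$ has weight $-h(\xi,z)$. The weights of $p^*A$ are at most $h(\xi,z)$, and $s^*F'$ has weight zero.

For (2), we may assume $F=V\otimes\cO$, since $A$ is compact and $\Phi_Q$ commutes with direct sums. Take $F'=A$ and $\zeta=(1,\xi^{-1})$. A fixed point has the form $(x,z)$ with $z\in Z^\xi$. The tangent $\zeta$-weights of $\bQ_\tau$ sum to $h(\xi,z)$, and pullbacks under $p$ have weight zero. So $L_M$ again has weight $-h(\xi,z)$. The $\zeta$-weights of $s^*A^\vee$ are the $\xi$-weights of $A$, which are at most $h(\xi,z)$.
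\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{lem:coh} with $\chi=0$ and Proposition~\ref{prop:image}, $\Phi_Q$ maps $\Db([Z/G])$ to $\sW_M$. By Proposition~\ref{prop:adj}, it is right adjoint to the inclusion, with counit induced by $Q\to\Delta$. Hence both maps $Q\circ Q\to Q$ induce isomorphisms on every $V\otimes\cO$. For any kernel $K$ we have $\Phi_K(V\otimes\cO)=(V\otimes\RG(K))^{G_1}$. As $Z$ is affine, both maps are isomorphisms of kernels.
\end{proof}

\begin{cor}
Let $Z$ be a representation with weights $\gamma$. Then $\sW_M$ is generated by the bundles $V\otimes\cO$ such that $\pair\xi\mu\le\sum_\gamma\pair{-\xi}\gamma_+$ for all $\xi\in\sigma$ and all weights $\mu$ of $V$.
\end{cor}

\begin{proof}
These bundles lie in $\sW_M$. Conversely, $\sW_M$ is generated by the objects $\Phi_Q(V'\otimes\cO)$. They are equivariant for scaling, so (R) applies.
\end{proof}

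\subsection{Windows from a monoid}

\begin{defn}\label{def:adapted}
The monoid $M$ is \emph{adapted} to $\chi$ if $\chi$ is positive on $\sigma\setminus\{0\}$ and the cocharacters $\xi\in\sigma$ suffice in \eqref{HM}.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{C}]
There are only finitely many subsets $Z^{\xi\le0}=Z\cap E^{\xi\le0}$. So finitely many $\xi$ suffice in \eqref{HM}. Their Weyl translates span a cone $\sigma$ on which $\chi$ is positive away from $0$. This cone is strictly convex, and the corresponding monoid is adapted.

Now let $M$ be adapted. We have $\Phi_{Q_+}=\Phi_Qj_*$. It maps $\Db([U/G])$ to $\sW_M$ by Lemma~\ref{lem:coh} and Proposition~\ref{prop:image}. By Proposition~\ref{prop:adj}(2), it is right adjoint to $j^*\colon\sW_M\to\Db([U/G])$.

By Lemma~\ref{lem:smooth} and \eqref{HM}, the map $s$ sends $\bQ\setminus(G\times Z)$ into the unstable locus. So $Q\to\Delta$ is an isomorphism on $Z\times U$, and the counit $j^*\Phi_{Q_+}\to\op{id}$ is invertible. Hence $\Phi_{Q_+}$ is fully-faithful and $\sW_M=\langle\op{Im}\Phi_{Q_+},\sW_M\cap\ker j^*\rangle$. Theorem~\ref{A} gives $\Db([Z/G])=\langle\sW_M^\perp,\sW_M\rangle$.
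\end{proof}

\section{Flips and flops}

In this section $Z$ is a representation, and $\gamma$ runs over its weights with multiplicity. We fix $\chi$ and write $j_\pm\colon U^\pm:=Z^{\rm ss}(\pm\chi)\to Z$ and $Z^\pm:=[U^\pm/G]$. We work in the complete case, so $\tM$ is projective and $\bQ=\cS$. The bounds defining $\sW_M$ are too wide to compare $Z^+$ with $Z^-$, so we halve the line bundle.

\subsection{Halving the kernel}

For a line $\ell$ through the origin of the weight space, let $\beta_\ell$ be the sum of the weights on $\ell$. We call $\xi\in\Lambda$ \emph{active} if $U^+\cap Z^{\xi\ge0}\ne\emptyset$.

\begin{defn}\label{def:nef}
The pair $(Z,\chi)$ is \emph{linewise nef} if $G$ acts on $U^+$ with finite stabilizers and $\pair\xi{\beta_\ell}\le0$ for all active $\xi$ and all lines $\ell$.
\end{defn}

The canonical bundle of $Z^+$ has weight $-\sum_\ell\beta_\ell$, which explains the name. The inequalities are automatic when $Z$ is quasi-symmetric. Finiteness of stabilizers implies
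\begin{equation}\label{active}
\pair\xi\chi>0\quad\text{for every active }\xi\ne0 .
\end{equation}
Indeed, \eqref{HM} excludes a negative value. If the value were zero, the limit point would be semistable and fixed by $\xi$.

Sum the weights on each of the two half-lines of $\ell$, and let $c_\ell$ be a shorter one of the two sums. Define
\[
\eta(\xi)=\sum_\gamma\pair\xi\gamma_+-\sum_\alpha\pair\xi\alpha_+,\qquad
\eta_0(\xi)=\sum_\ell|\pair\xi{c_\ell}|-\sum_\alpha\pair\xi\alpha_+ .
\]
Then $\eta_0$ is even and $\eta_0\le\eta$. For a linewise nef pair, $\eta_0(\xi)=\eta(\xi)$ whenever $\xi$ is active. Fix an irrational $\varepsilon>0$ with $\varepsilon|\pair\rho\chi|<\frac12$ for all rays $\rho$, and put
\[
b(\xi):=\tfrac12\eta_0(\xi)-\varepsilon\pair\xi\chi,\qquad
\nabla:=\{\mu:\pair\xi\mu\le b(\xi)\text{ for all }\xi\in\Lambda\}.
\]
The function $b$ is Weyl-invariant and linear on each cone of the fan. For quasi-symmetric $Z$, the set $\nabla$ is a translate of the polytope of \cite{HLS}. Let $\sK\subset\Db([Z/G])$ be the thick subcategory generated by the $V\otimes\cO$ with all weights in $\nabla$. Summing over the boundary components, we set
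\[
L:=q^*\cO_{\tM}\Big(\sum\lfloor b(\rho)\rfloor D_\rho\Big),\qquad K:=\pi_*L .
\]
As before, restriction to $G\times Z$ gives a morphism $K\to\Delta$.

\begin{lem}\label{lem:half}
Let $U\subset Z$ be an invariant open subset. Suppose that $\pair\xi{\beta_\ell}\le0$ for all $\ell$ whenever $U\cap Z^{\xi\ge0}\ne\emptyset$. Then all weights of the $G_2$-complex $\RG(U,K|_{U\times\{0\}})$ lie in $\nabla$.
\end{lem}

\begin{proof}
Fix $\xi\in\Lambda$. We apply Lemma~\ref{lem:BB} to the action of $(1,\xi)$ on $\tM\times U$, with $B=(\iota_*L)|_{\tM\times U\times\{0\}}$ and $c=b(\xi)$. Let $w=(m,x)$ be a fixed point in the support of $B$. Translating by $G\times G$, we may assume $m=e_\tau$. By (M3), after a further conjugation $\xi$ is a cocharacter of $T_\tau$. This replaces $\xi$ by a Weyl conjugate, so $b(\xi)$ is unchanged.

Since $(x,0)\in\bQ_\tau$, the hypothesis applies to the relative interior of $\tau$. So for each line $\ell$ not orthogonal to $\tau$, the weights on $\ell$ which are positive on $\tau$ sum to $\pm c_\ell$. Write $\xi=\sum_{\rho\in\tau}\xi_\rho\rho$ and put
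\[
d_Z=\sum_{\gamma>0\text{ on }\tau}\pair{-\xi}\gamma_+,\qquad
d_G=\sum_{\alpha>0\text{ on }\tau}\pair{-\xi}\alpha_+ .
\]
We compare $b$ with the linear extension of $b|_\tau$. The identity $|a|-a=2(-a)_+$, applied to each term of $\eta_0$, gives
\begin{equation}\label{bend}
b(\xi)=\sum_{\rho\in\tau}b(\rho)\xi_\rho+d_Z-d_G .
\end{equation}

Now we compute the weights at $w$. The bundle $L$ has weight $\sum\lfloor b(\rho)\rfloor\xi_\rho$. The normal space of $\iota$ is $\cN=(Z\oplus Z)/\cS_{e_\tau}$. Apart from zeros, its weights are the $\pair\xi\gamma$ with $\gamma>0$ on $\tau$. So $\bigwedge^\bullet\cN^\vee$ has weights at most $d_Z$. By (M2),
\[
\nu(w)=\sum_{\rho\in\tau}\min(\xi_\rho,0)-d_G .
\]
For real $a$ and $r$ we have $\lfloor a\rfloor r+\min(r,0)\le ar$. So each weight of $B$ at $w$, increased by $\nu(w)$, is at most the right side of \eqref{bend}.
\end{proof}

\subsection{The equivalence}

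We use the quantization theorem \cite{Tel}, \cite[Theorem 3.29]{HL} in the following form. Let $\chi'$ be a character and $V$ a representation. Suppose that $|\pair\xi\mu|<\eta(\xi)$ for every weight $\mu$ of $V$ and every $\xi\in\Lambda$ with $\pair\xi{\chi'}>0$. Then
\begin{equation}\label{quant}
\RG(Z,V\otimes\cO)^G\xrightarrow{\ \sim\ }\RG(Z^{\rm ss}(\chi'),V\otimes\cO)^G .
\end{equation}
Here $\eta(\xi)$ arises as the weight of the determinant of the normal bundle of a Kempf--Ness stratum with cocharacter $\xi^{-1}$.

\begin{thm}\label{thm:local}
Let $(Z,\chi)$ be linewise nef. Put $K_+=K|_{U^+\times Z}$ and $P=K|_{U^+\times U^-}$.
\begin{enumerate}
\item $\Phi_{K_+}\colon\Db(Z^+)\to\sK$ is an equivalence with inverse $j_+^*$.
\item $\Phi_P\colon\Db(Z^+)\to\Db(Z^-)$ is fully-faithful. It is an equivalence if $Z$ is quasi-symmetric and $G$ acts on $U^-$ with finite stabilizers.
\item $K_+$ is a sheaf.
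\end{enumerate}
\end{thm}

\begin{proof}
If $\pair\xi\chi\ne0$, then $b(\pm\xi)$ is irrational. So any two lattice points $\mu,\mu'\in\nabla$ satisfy
\[
|\pair\xi{\mu-\mu'}|<b(\xi)+b(-\xi)=\eta_0(\xi)\le\eta(\xi).
\]
By \eqref{quant}, both $j_+^*$ and $j_-^*$ are fully-faithful on $\sK$.

(1) The object $\Phi_{K_+}(V\otimes\cO)$ is bounded and coherent by Lemma~\ref{lem:coh}, and it is equivariant for scaling. Its fiber at $0$ has weights in $\nabla$ by Lemma~\ref{lem:half}. By (R) it lies in $\sK$. Hence $\Phi_{K_+}$ takes values in $\sK$.

Suppose $(x,y)\in\bQ_\tau$ with $\tau\ne0$ and $x\in U^+$. Then the cocharacters in the relative interior of $\tau$ are active, and $y\notin U^+$ by \eqref{active} and \eqref{HM}. So $K\to\Delta$ is an isomorphism on $U^+\times U^+$, which says that $j_+^*\Phi_{K_+}\cong\op{id}$. This proves (1).

(2) We have $\Phi_P=j_-^*\Phi_{K_+}$, which is fully-faithful by the above. Under the extra hypotheses, Lemma~\ref{lem:half} applies to $U^-$ with the same $L$, and \eqref{active} holds for $-\chi$. The proof of (1) then shows that $j_-^*\colon\sK\to\Db(Z^-)$ is essentially surjective.

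(3) Let $V$ have weights in $\nabla$, and let $V'$ be any representation. Put $B=L\otimes p^*(V'\otimes\cO)\otimes s^*(V^\vee\otimes\cO)$. For $\xi$ in the relative interior of $\tau\ne0$, the $(1,\xi)$-weights of $B\otimes\det\cN_\tau$ at fixed points of $\bQ_\tau$ are at least
\[
\sum_{\rho\in\tau}\big(\lfloor b(\rho)\rfloor+1\big)\xi_\rho-b(\xi)>0 .
\]
So Lemma~\ref{lem:bdry} applies with $\zeta=(1,\xi^{-1})$. As $G\times Z$ is affine and $V'$ is arbitrary, the $G_2$-module $H^i(\bQ,L)$ has, for $i>0$, no constituent with all weights in $\nabla$.

Suppose that the top cohomology sheaf $\mathcal F$ of $K_+$ lies in degree $i>0$. It is coherent because $\pi$ is proper. Cover $U^+$ by the affine open sets $Z_f$, with $f$ a semi-invariant. The sections of the underived restriction of $\mathcal F$ to $Z_f\times\{0\}$ form a quotient of $H^i(\bQ,L)_f$. They also equal $H^i(Z_f,K|_{Z_f\times\{0\}})$, whose weights lie in $\nabla$ by Lemma~\ref{lem:half}. So they vanish, and the support of $\mathcal F$ misses $U^+\times\{0\}$.

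This support is a closed invariant subset of $U^+\times_{Z\git G}Z$, stable under scaling. Since $U^+\git G$ is projective over $Z\git G$, its image under $s$ is a closed cone in $Z$. This cone does not contain $0$, so it is empty, a contradiction.
\end{proof}

\subsection{Half-forms}

Return to a diagram $X^+\to X_0\leftarrow X^-$ as in the introduction. Let $\theta$ be a local generator of $\omega_{X^-}$. A rational function $\varphi$ is a section of $\cO_Y(\lfloor\frac12K_{Y/X^-}\rfloor)$ exactly when $\varphi^2f_-^*\theta$ is a regular form on $Y$. Regularity of top forms is invariant under proper birational morphisms of smooth varieties. Hence $\cH$ is independent of $Y$. It is a coherent sheaf on $X^+\times_{X_0}X^-$, and it commutes with \'etale base change on $X_0$ and with extension of the ground field.

\begin{prop}\label{prop:forms}
Let $(Z,\chi)$ be linewise nef. Suppose that $G$ acts freely on $U^\pm$ and that the maps $Z^\pm\to Z\git G$ are birational. Then $P$ descends to $\cH$ on $Z^+\times Z^-$.
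\end{prop}

\begin{proof}
The quotient $Y:=\pi^{-1}(U^+\times U^-)/(G\times G)$ is smooth, and it is projective over $Z^+\times_{Z\git G}Z^-$. It contains $(U^+\cap U^-)/G$ as a dense open subset, so it is a common resolution. Let $dg$ be an invariant volume form on $G$, and let $dy$ be a constant one on $Z$. The pullback of $K_{Y/Z^-}$ to $\pi^{-1}(U^+\times U^-)$ is the divisor of $dg\wedge s^*dy$.

In the chart (M2) we have $dg=\prod_{\alpha>0}\alpha(t)^{-1}\,du\,\frac{dt}{t}\,du'$. So $dg$ has a pole of order $1+\sum_\alpha\pair\rho\alpha_+$ along $D_\rho$. On $\cS$ over $\overline T_\rho$, take as fiber coordinates the $x_\gamma$ with $\pair\rho\gamma>0$ and the remaining $y_\gamma$. Since $y_\gamma=\gamma(t)x_\gamma$, the relative form $s^*dy$ vanishes to order $\sum_\gamma\pair\rho\gamma_+$. Thus $K_{Y/Z^-}$ pulls back to
\[
\sum\big(\eta(\rho)-1\big)\,q^*D_\rho ,
\]
and each $q^*D_\rho$ is reduced. Only active rays contribute over $U^+$. For these, $\eta(\rho)=\eta_0(\rho)$ and $0<\varepsilon\pair\rho\chi<\frac12$. Hence $\lfloor b(\rho)\rfloor=\lfloor\frac12(\eta(\rho)-1)\rfloor$, and $L$ descends to $\cO_Y(\lfloor\frac12K_{Y/Z^-}\rfloor)$. Its higher direct images vanish by Theorem~\ref{thm:local}(3).
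\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The hypothesis means that $(X_0)_{\overline\kk}$ has an \'etale cover by affine schemes $X_0'$, each with an \'etale map to some $Z\git G$, such that $X^\pm$ and $Z^\pm$ have isomorphic pullbacks to $X_0'$.

Let $r_\pm$ be the projections from $X^+\times_{X_0}X^-$. The functor $\Phi_\cH=r_{-*}(\cH\otimes r_+^*(-))$ has right adjoint $\Psi=r_{+*}\mathbf R\mathcal Hom(\cH,r_-^!(-))$. Both preserve $\Db$, because the $r_\pm$ are proper, the $X^\pm$ are smooth, and $r_-^!\cO$ is a dualizing complex. These functors, with their unit and counit, commute with \'etale base change on $X_0$ and with field extension.

Invertibility of the unit or counit can therefore be checked on the cover by the $X_0'$. It also passes from $Z\git G$ to $X_0'$, since pullbacks along an affine morphism generate the perfect complexes as a thick subcategory. Over $Z\git G$, Proposition~\ref{prop:forms} and Theorem~\ref{thm:local} show that the unit is invertible. In the quasi-symmetric case, so is the counit.

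This proves (1) and the full faithfulness in (2). The decomposition holds with $\mathsf O=\ker\Psi$. Over an open subset of $X_0$ where $X^+$ and $X^-$ agree, $\cH$ is the structure sheaf of the diagonal. So objects of $\mathsf O$ vanish there.
\end{proof}

\begin{ex}
Let $G=\op{GL}(V)$ with $\dim V=d$, let $\chi=\det$, and let
\[
Z=\Hom(V,W)\oplus\Hom(W',V)\oplus\op{End}(V)^{\oplus g},\qquad m'=\dim W'\le m=\dim W .
\]
The case $g=0$ is the Grassmann flip. The set $U^+$ consists of the points where the image of $W'$ generates $V$ under the endomorphisms. So active cocharacters have nonnegative entries. The only possibly nonzero $\beta_\ell$ are $m'-m$ times the coordinate characters, so the pair is linewise nef. Take the fan cut out by the coordinate and root hyperplanes. Up to the Weyl group, an active ray is $(1^i,0^{d-i})$, and its divisor occurs in $L$ with coefficient
\[
\Big\lfloor\tfrac12\big(m'i+(g-1)\,i\,(d-i)-1\big)\Big\rfloor .
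\]
\end{ex}

\subsection{A flop out of reach}

The kernels $Q$, $Q^{\rm str}$ and $K$ are all supported on the closure of the graph of the action. We close by showing that this rules out an extension of Theorem~\ref{B} to all representations. The obstruction is the one that Kawamata \cite{Kaw} and Namikawa \cite{Nam} found for Mukai flops.

\begin{prop}\label{prop:mukai}
Let $G=\op{GL}(V)$ with $\dim V=2$, let $\chi=\det$, and let $Z=V^{\oplus3}\oplus(V\otimes\det^{-2})$. Then $\det Z$ is trivial, $G$ acts freely on $U^\pm$, and $Z^+\dashrightarrow Z^-$ is a flop. No object of $\Db(Z^+\times Z^-)$ supported on the closure $\Gamma$ of its graph is the kernel of a fully-faithful functor.
\end{prop}

\begin{proof}
The $\op{SL}(V)$-invariants are generated by the six $2\times2$ minors. These form a vector $u\in\kk^3$ transforming by $\det$ and a vector $v\in\kk^3$ transforming by $\det^{-1}$, subject to the Pl\"ucker relation $u\cdot v=0$. So $U^+=\{u\ne0\}$ and $U^-=\{v\ne0\}$, and the actions are free. The birational map is the Mukai flop from $T^*\mathbb P^2$ to $T^*\mathbb P^{2\vee}$. The fiber of $\Gamma$ over a point $x$ of the zero section is the dual line $l_x\subset\mathbb P^{2\vee}$.

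Suppose that a kernel supported on $\Gamma$ gives a fully-faithful functor $\Phi$. Its support is closed and dominates $Z^+$, so it equals $\Gamma$. Thus $\Phi(\cO_x)$ has support $l_x$. For $x\ne x'$ the lines $l_x$ and $l_{x'}$ meet in one point. So $\mathbf R\mathcal Hom(\Phi\cO_x,\Phi\cO_{x'})$ is a nonzero complex supported at a point, and it has nonzero hypercohomology. This contradicts $\Hom^*(\cO_x,\cO_{x'})=0$.
\end{proof}

\end{document}
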